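\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\def\P{{\mathbb P}}\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\vphi{\varphi}

\begin{document}
\title[Indifferent components that are not discs]{On the number of cycles of indifferent Fatou components that are not discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed complete non-archimedean field of residue characteristic $p$. We answer the question of whether a rational map over $K$ can have infinitely many cycles of indifferent Fatou components that are not discs. If $p>0$, this happens in every degree $d\ge p+2$. If $p=0$, a map of degree $d$ has at most $2d-2$ such cycles, and some maps have at least $2d-4$.
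\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The periodic Fatou components of a non-archimedean rational map were classified by Juan Rivera-Letelier \cite{RL03}. Such a component is either attracting or indifferent, and an indifferent one is the complement of finitely many closed discs in the Berkovich projective line. Indifferent discs are the counterparts of Siegel discs, and the other indifferent components are the counterparts of Herman rings.

Over the complex numbers, both kinds of domains are finite in number. In particular, Shishikura \cite{Shi87} proved that a map of degree $d$ has at most $d-2$ cycles of Herman rings. A non-archimedean map may have infinitely many indifferent discs, but components of the second kind are harder to produce. Rivera-Letelier obtained arbitrarily many cycles of them by a construction in which the degree grows with the number of cycles \cite[Proposition~6.4]{RL03}. This led to the following question, which appears in the list of open problems \cite[Section~17]{Survey}: can a rational map have infinitely many cycles of indifferent components that are not discs, and, if not, is their number bounded in terms of the degree?

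Further constructions are due to Nopal-Coello and Moreno Rocha \cite{NM} and to Nopal-Coello \cite{Nop}, and quadratic maps have been studied in detail (see \cite{Kiw14,Nop,FG}). As far as we know, the earlier constructions give at most $d-1$ cycles in degree $d$, and finiteness in arbitrary degree had been neither proved nor disproved over any field.

\smallskip

We show that the answer depends on the residue characteristic $p$ of the ground field. If $p>0$, then in every degree $d\ge p+2$ there is a map with infinitely many cycles of indifferent components that are annuli (Theorem~\ref{thm:infinite}). Over $\C_p$, one may take
\[
z\longmapsto z^p-pz^{p+1}+\frac{p^{3p+1}}{z-w}
\]
for a suitable $w\in\C_p$. If $p=0$, a map of degree $d$ has at most $2d-2$ cycles of indifferent components that are not discs (Theorem~\ref{thm:upper}). The coefficient $2$ is optimal, in contrast with Shishikura's bound: over every field, some map of degree $d$ has at least $2d-4$ such cycles (Theorem~\ref{thm:lower}). We do not determine the exact maximum when $p=0$, nor do we decide finiteness in the degrees $d\le p+1$ when $p>0$.

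\smallskip

The second section collects the facts that we need about discs, directions and periodic annuli. The three theorems are proved in the third section, independently of one another. For the first, we add a pole to one of the wildly ramified polynomials that Benedetto \cite{Ben02} used to construct wandering domains. The local estimates and the selection of a parameter through nested discs follow his work and \cite{RL25}. The new step is Proposition~\ref{prop:step}, which allows a single pole to serve infinitely many periodic annuli. The upper bound combines Kiwi's method of trapping critical points in wandering directions \cite{Kiw15} with Epstein's form of the Fatou--Shishikura inequality \cite{Eps99}. The lower bound comes from maps that contain two copies of the same dynamical system at different scales.

\section{Rational maps and indifferent components}

We fix an algebraically closed field $K$, complete for a nontrivial non-archimedean absolute value, with residue field $k$. We write $\P^1$ for the Berkovich projective line over $K$, and $\zeta(a,r)$ for the point associated with the disc $\{|z-a|\le r\}$. All discs and annuli have radii in $|K^\times|$, and we describe them by their $K$-points. The facts recalled without proof can be found in \cite{BR10,Ben19}.

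\subsection{Discs and directions}

\subsubsection{Images of discs}\label{sec:discs}
Let $\vphi$ be a nonconstant rational function without poles on an open disc $\Lambda\subset K$. Then $\vphi(\Lambda)$ is an open disc, and:
\begin{itemize}
\item[(D1)] every open (resp.\ closed) subdisc of $\vphi(\Lambda)$ is the image of an open (resp.\ closed) subdisc of $\Lambda$;
\item[(D2)] if $\psi$ is rational and $\sup_\Lambda|\psi|$ is less than the radius of $\vphi(\Lambda)$, then $(\vphi+\psi)(\Lambda)=\vphi(\Lambda)$;
\item[(D3)] on $\Lambda$, $|\vphi'|$ is at most the radius of $\vphi(\Lambda)$ divided by that of $\Lambda$.
\end{itemize}

\subsubsection{Tangent maps}
A \emph{direction} at a point $\xi$ of type 2 is a connected component of $\P^1\setminus\{\xi\}$. Directions are open discs, and they are parametrized by $\P^1(k)$. A nonconstant rational map $f$ induces a map $f_*$ from the directions at $\xi$ to those at $f(\xi)$. In suitable coordinates, $f_*$ is the reduction of $f$, and its degree is the local degree of $f$ at $\xi$.

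We write $m(v)$ for the multiplicity of $f_*$ at a direction $v$. The map $f$ sends a thin annulus in $v$ attached to $\xi$ onto a thin annulus in $f_*v$ attached to $f(\xi)$, with degree $m(v)$. Either $f(v)=f_*v$, and $v$ is called \emph{good}, or $f(v)=\P^1$, and $v$ is called \emph{bad}. Only finitely many directions at $\xi$ are bad.

\subsection{Indifferent components}

Let $f\in K(z)$ have degree at least $2$. An open set that is mapped into itself by an iterate of $f$, and whose complement contains a disc, lies in the Fatou set. A cycle of points of type 2 is \emph{repelling} if $f$ has local degree greater than $1$ at one of its points. Repelling cycles lie in the Julia set.

A Fatou component is \emph{indifferent} if some iterate of $f$ restricts to an automorphism of it. We use the following part of Rivera-Letelier's classification. For the fields considered here, see Kiwi's appendix \cite[Theorem~A.1]{DF}.

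\begin{theorem}\label{thm:RL}
Assume that $k$ has characteristic $0$. The boundary of an indifferent component is a finite set of periodic points of type 2.
\end{theorem}

These boundary points lie in the Julia set. If the component is not a disc, there are at least two of them.

\begin{lemma}\label{lem:multipliers}
Let $\xi\ne\xi'$ be boundary points of type 2 of an indifferent component $U$. Let $F$ be an iterate of $f$ that fixes $\xi$ and $\xi'$ and restricts to an automorphism of $U$. Then the directions at $\xi$ and $\xi'$ that contain $U$ are fixed points of $F_*$, and the product of their multipliers is $1$.
\end{lemma}
\begin{proof}
Choose a coordinate in which $\xi=\zeta(0,s)$ and $\xi'=\zeta(0,r)$, with $r<s$. The open segment $I$ between these points lies in $U$. The map $F$ is an isometry on $I$ and fixes its ends, so it fixes $I$ pointwise.

At a point of type 2 of $I$, the map $F_*$ has degree $1$ and fixes $0$ and $\infty$. The function $h:=F/z$ therefore has constant nonzero reduction there. It follows that $h(I)$ is a connected subset of $\{|z|=1\}\setminus\{\zeta(0,1)\}$, so it lies in a single residue class $\lambda\in k^\times$.

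At either end of $I$, after scaling the coordinate, $F_*$ is given by $z\mapsto z\tilde h(z)$, where $\tilde h$ is the reduction of $h$ at that end. We have $\tilde h(0)=\lambda$ at $\xi$ and $\tilde h(\infty)=\lambda$ at $\xi'$. The multipliers are thus $\lambda$ and $\lambda^{-1}$.
\end{proof}

\subsection{Rings}

\begin{definition}
A \emph{ring} of $f$ is an open annulus $A\subset\P^1$ such that some iterate of $f$ restricts to an automorphism of $A$, and both boundary points of $A$ belong to repelling cycles.
\end{definition}

A ring lies in the Fatou set and its boundary lies in the Julia set. Hence it is an indifferent component that is not a disc. The map $f$ sends a ring isomorphically onto a ring.

\begin{lemma}\label{lem:criterion}
Let $A=\{r<|z-a|<s\}$. Assume that, for some $n\ge1$,
\[
|f^n(z)-a|=\frac{rs}{|z-a|}\qquad\text{for all } z\in A,
\]
and that some iterate of $f$ has local degree greater than $1$ at $\zeta(a,s)$. Then $A$ is a ring.
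\end{lemma}
\begin{proof}
The function $f^n-a$ is invertible on $A$, and the dominant term of its Laurent series has degree $-1$. So $f^n$ is an automorphism of $A$ that exchanges the two boundary points. These points belong to one cycle, which is repelling by assumption.
\end{proof}

\begin{lemma}\label{lem:persistence}
Let $G$ be a rational map of degree at least $2$ for which $\infty$ belongs to an attracting cycle. Let $Z\subset K$ be a finite subset of the basin of this cycle that contains the finite poles of $G$. Let $G_t$ be rational maps that converge to $G$ as $t\to0$, uniformly on bounded subsets of $K$ at positive distance from $Z$. Then each cycle of rings of $G$ is a cycle of rings of $G_t$ for $t$ small enough.
\end{lemma}
\begin{proof}
The closures of the rings avoid the basin, hence avoid fixed small discs around the points of $Z\cup\{\infty\}$. Let $A$ be a ring of the cycle and write $G(A)=\{r<|z-a|<s\}$. For small $t$, the supremum of $|G_t-G|$ outside those discs is less than $r$. Then $G_t-a$ and $G-a$ have the same absolute value on $A$, so $G_t$ is an isomorphism from $A$ to $G(A)$. Moreover, $G_t$ and $G$ have the same values and the same tangent maps at the boundary points of $A$.
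\end{proof}

\section{Number of cycles of indifferent components}

\subsection{Infinitely many cycles in positive residue characteristic}

In this subsection, $k$ has characteristic $p>0$ and $d\ge p+2$. Fix $\pi\in K^\times$ with $|p|\le|\pi|<1$, and put
\[
\ell(x):=\frac{\log|x|}{\log|\pi^{-1}|},\qquad D(x,h):=\{z\mid \ell(z-x)<h\}.
\]
We call $h$ the \emph{height} of $D(x,h)$. Note that $\ell(p)\le\ell(\pi)=-1$ and that $\ell(K^\times)$ contains $\Q$. Put $\delta:=0$ if $d=p+2$ and $\delta:=\pi^d$ otherwise, and define
\[
g(z):=z^p-\pi z^{p+1}+\delta z^{d-1},\qquad f_w(z):=g(z)+\frac{\pi^E}{z-w},\qquad E:=3p+1.
\]
For every $w\in K$, the map $f_w$ has degree $d$. We will find $w$ such that $f_w$ has infinitely many concentric rings around $g(w)$.

\subsubsection{Profiles}
Let $\Theta:\R\to\R$ be an increasing, convex, piecewise affine bijection with finitely many breaks. We say that a map $F$ has \emph{profile} $\Theta$ on a disc if, for all distinct $x,x'$ in that disc,
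\[
\ell(F(x)-F(x'))\le\Theta(\ell(x-x')),
\]
with equality unless $\ell(x-x')$ is a break of $\Theta$. Only the values of $\Theta$ below the height of the disc matter. Profiles compose, since convexity prevents breaks from cancelling. If $F$ has profile $h\mapsto h+\gamma$, we say that it has \emph{shift} $\gamma$.

Choose a compatible system of roots $\pi^{-1/p^m}$, and put $V_m:=D(\pi^{-1/p^m},p^{-m})$ for $m\ge0$ and $B:=V_0$. Put also
\[
\theta_0(h):=h+p-1,\qquad \theta_m(h):=\max(h+p^{1-m}-1,\;ph)\quad(m\ge1).
\]

\begin{lemma}\label{lem:local}
The map $g$ has profile $\theta_m$ on $V_m$. It maps $B$ bijectively onto $D(0,p)$, and $V_m$ onto $V_{m-1}$ for $m\ge1$.
\end{lemma}
\begin{proof}
For distinct $x,x+u\in V_m$, we have
\begin{equation}\label{eq:expansion}
g(x+u)-g(x)=(1-\pi(x+u))\,u^p-\pi x^pu+r,
\end{equation}
where $r$ collects the terms coming from $\delta z^{d-1}$ and from the middle binomial coefficients of $(x+u)^p$. Thus
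\[
\ell(r)\le\ell(u)+\max\bigl(-2,\,(p-1)p^{-m}-1\bigr)<\ell(u)+p^{1-m}-1=\ell(\pi x^pu).
\]
The first term of \eqref{eq:expansion} has $\ell=p\,\ell(u)$ if $m\ge1$, and $\ell<\ell(u)+p-1$ if $m=0$. This gives the profile. Hence $g(V_m)$ is an open disc of height $\theta_m(p^{-m})=p^{1-m}$, which is identified by evaluating $g$ at $\pi^{-1/p^m}$.
\end{proof}

Let $b$ be the zero of $g$ in $B$. For $m\ge0$, put
\[
U_m:=B\cap g^{-1}(V_m),\qquad u_m:=p^{-m}-p+1.
\]
Then $U_m$ is an open disc of height $u_m$ on which $\ell(z-b)=u_m$. \emph{From now on, the parameter $w$ belongs to $U_1$.} We call the integers $m\in\{0,2,3,\dots\}$ \emph{letters}.

If $m$ is a letter, then $\ell(z-w)=\max(u_m,u_1)>1-p$ on $U_m$. If $j\ge1$, then $\ell(z-w)=1$ on $V_j$. On each of these discs, the values and the difference quotients of $\pi^E/(z-w)$ have $\ell<-2$. So this term can be absorbed in the remainder of \eqref{eq:expansion}, and it does not change the images. Therefore $f_w$ induces surjections
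\[
U_m\to V_m\to V_{m-1}\to\dots\to V_0=B,
\]
and $f_w^{m+1}:U_m\to B$ has profile $\Theta_m:=\theta_1\circ\dots\circ\theta_m\circ\theta_0$. Note that $\Theta_m(u_m)=1$.

For $j\ge1$, the break of $\theta_j$ is $(p^{1-j}-1)/(p-1)$. It lies in $(-1,0]$, and it is negative if $j\ge2$. Consequently, $\Theta_m$ has a break smaller than $1-p$ when $m\ge2$, and for every letter $m$ we have
\begin{equation}\label{eq:shift}
\Theta_m(h)=h+e_m\quad\text{for }h\le-p,\qquad e_m:=\sum_{j=0}^m(p^{1-j}-1).
\end{equation}
The sequence $(e_m)$ is nonincreasing, starts at $e_0=p-1$ and tends to $-\infty$.

\subsubsection{Words}
For a word $\omega=(m_1,\dots,m_n)$ in these letters, put
\[
\Theta_\omega:=\Theta_{m_n}\circ\dots\circ\Theta_{m_1},\qquad e_\omega:=\sum_i e_{m_i},\qquad |\omega|:=\sum_i(m_i+1).
\]
The slopes of $\Theta_\omega$ are powers of $p$, and its breaks and coefficients are rational. A point $x$ \emph{follows} $\omega$ under $f_w$ if $x\in U_{m_1}$, $f_w^{m_1+1}(x)\in U_{m_2}$, and so on. In that case, by induction on $n$, every point of $D(x,\Theta_\omega^{-1}(1))$ follows $\omega$, and $f_w^{|\omega|}$ maps this disc into $B$ with profile $\Theta_\omega$.

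\begin{lemma}\label{lem:words}
\begin{itemize}
\item[(a)] The set $\Gamma\subset\Q$ of the numbers $e_\omega$ is a dense subgroup of $\R$. For each $\gamma\in\Gamma$, there is a word $\omega(\gamma)$ such that $\Theta_{\omega(\gamma)}(h)=h+\gamma$ whenever $\max(h,h+\gamma)\le-p$.
\item[(b)] There is a rational number $\sigma_*<-p$ with the following property. For each $\eta>0$, there is a word $\nu$ such that $\Theta_\nu$ is the identity on $(-\infty,\sigma_*]$, has a break at $\sigma_*$, and satisfies $\Theta_\nu(\sigma_*+\eta)\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The set $\Gamma$ is a submonoid of $\Q$ with elements of both signs, hence a group. It contains $e_{m+1}-e_m=p^{-m}-1$ for all $m\ge2$, so it is dense. Given a word with $e_\omega=\gamma$, reorder it so that the letters with $e_m<0$ come first. All partial sums are then at most $\max(0,\gamma)$, so \eqref{eq:shift} applies to each letter in turn.

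(b) Let $\nu_0$ consist of the letter $0$ followed by $\omega(-e_0)$. Since $e_{\nu_0}=0$, this word contains a nonzero letter. The first such letter is preceded by at least one $0$, so $\Theta_{\nu_0}$ has a break smaller than $2(1-p)\le-p$. Let $\sigma_*$ be its first break. Then $\Theta_{\nu_0}$ is the identity up to $\sigma_*$ and has slope at least $p$ afterwards. Take for $\nu$ a high power of $\nu_0$.
\end{proof}

\subsubsection{Discs of parameters}
Put $\vphi_T(w):=f_w^T(g(w))$. This is a rational function of $w$. Since $f_w$ fixes $\infty$, the functions $\vphi_0,\dots,\vphi_T$ are regular at every $w$ for which $f_w^T(g(w))$ is finite.

\begin{lemma}\label{lem:steer}
Let $\Lambda\subset U_1$ be an open disc.
\begin{itemize}
\item[(a)] If $\vphi_T(\Lambda)=U_m$ for a letter $m$, then $\vphi_{T+m+1}(\Lambda)=B$.
\item[(b)] If $\vphi_T(\Lambda)=B$ and $\omega$ is a word, there is an open disc $\Lambda'\subset\Lambda$ such that $\vphi_T(w)$ follows $\omega$ under $f_w$ for all $w\in\Lambda'$, and $\vphi_{T+|\omega|}(\Lambda')=B$.
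\end{itemize}
\end{lemma}
\begin{proof}
We have $\vphi_{i+1}=g\circ\vphi_i+\pi^E/(\vphi_i-w)$. At each step, the last term has $\ell<-2$, whereas the discs $V_j$ have positive heights. So (a) follows from (D2). Part (b) follows from (D1) and (a), one letter at a time.
\end{proof}

\begin{definition}
Let $\Lambda\subset U_1$ be an open disc, $T\ge1$ an integer and $s,\gamma\in\Q$. The quadruple $(\Lambda,T,s,\gamma)$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $s>-p-1$ and $s+\gamma\le-p$;
\item[(ii)] $\vphi_T(\Lambda)=B$;
\item[(iii)] for every $w\in\Lambda$, the map $f_w^T$ has shift $\gamma$ on $D(g(w),s)$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:local} and (D2), the quadruple $(U_1,1,-p,0)$ is admissible. The next lemma is needed because $K$ may fail to be spherically complete.

\begin{lemma}\label{lem:shrink}
If $(\Lambda,T,s,\gamma)$ is admissible, there are admissible quadruples $(\Lambda',T',s,\gamma')$ with $\Lambda'\subset\Lambda$ of arbitrarily small radius.
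\end{lemma}
\begin{proof}
By (D3), there is $C\ge0$ such that $\ell(\vphi_T')\le C$ on $\Lambda$. Given $n\ge1$, choose $m\ge2$ with $C+e_m\le-E-2$ and $e_m+n(p-1)\le0$. Let $\omega$ consist of $m$ followed by $n$ letters $0$. Lemma~\ref{lem:steer} gives a disc $\Lambda'$, and by \eqref{eq:shift} we obtain an admissible quadruple with $T':=T+|\omega|$ and $\gamma':=\gamma+e_\omega$.

Fix $w\in\Lambda'$ and put $L_i:=\ell(\vphi_i'(w))$. We have
\[
\vphi_{i+1}'=f_w'(\vphi_i)\,\vphi_i'+\frac{\pi^E}{(\vphi_i-w)^2}.
\]
This gives $L_{T+1}\le C+p-1$. When $\vphi_i(w)\in V_j$ with $j\ge1$, it gives
\[
L_{i+1}\le\max(L_i+p^{1-j}-1,\;-E-2).
\]
Hence $L_{T+m+1}\le\max(C+e_m,-E-2)=-E-2$.

The remaining $n$ steps start from points of $U_0$. There $\ell(f_w')=p-1$, and the second term of the recursion has $\ell=-E+2p-4$. Since $-E+p-3<-E+2p-4$, the second term dominates at the first of these steps. The first term dominates at all the later ones. Thus
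\[
L_{T'}=-E+2p-4+(n-1)(p-1).
\]
By (D3), the height of $\Lambda'$ is at most $1-L_{T'}$, which tends to $-\infty$ as $n$ grows.
\end{proof}

\subsubsection{Creation of a ring}
We now send a disc centered at $g(w)$ onto a disc containing the pole. The pole turns it inside out, and an annulus along its boundary returns onto itself. At the same time, a smaller disc centered at $g(w)$ lands just beside the original one. Lemma~\ref{lem:words}(b) lets us separate the orbits of these two neighbouring discs without enlarging them, so that the construction can be repeated.

\begin{proposition}\label{prop:step}
Let $(\Lambda,T,s,\gamma)$ be admissible. There exist an admissible quadruple $(\Lambda',T',s',\gamma')$ with $\Lambda'\subset\Lambda$, and rational numbers $\beta,\sigma$ with $s'<\beta<\sigma<s$, such that
\[
\{\beta<\ell(z-g(w))<\sigma\}
\]
is a ring of $f_w$ for every $w\in\Lambda'$.
\end{proposition}
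\begin{proof}
We write $a$ for $g(w)$.

\smallskip
\emph{Step 1: the outer boundary.} Choose $\gamma_1\in\Gamma$ such that $\sigma:=\sigma_*-\gamma-\gamma_1$ lies in $(-p-1,s)$. Then choose $\eta>0$ with
\[
\sigma+\eta\le s,\qquad \sigma_*+\eta\le-p,\qquad \sigma-4\eta>-p-1.
\]
Let $\nu$ be the word given by Lemma~\ref{lem:words}(b), and put
\[
\Psi(h):=\Theta_\nu(h-\sigma+\sigma_*),\qquad \rho:=\Psi^{-1}(1)\in(\sigma,\sigma+\eta].
\]
Apply Lemma~\ref{lem:steer} to the word $\omega(\gamma_1)$ followed by $\nu$. We get a disc $\Lambda_1\subset\Lambda$ and a time $T_1$ with $\vphi_{T_1}(\Lambda_1)=B$. For $h\le\sigma+\eta$, both $h+\gamma$ and $h+\gamma+\gamma_1$ are at most $-p$. Hence, for $w\in\Lambda_1$,
\begin{equation}\label{eq:Psi}
f_w^{T_1}\text{ has profile $\Psi$ on }D(a,\rho).
\end{equation}
In particular, $f_w^{T_1}$ has shift $\sigma_*-\sigma$ on every open subdisc of $D(a,\rho)$ of height $\sigma$. Since $\Psi$ has slope greater than $1$ to the right of $\sigma$, the local degree of $f_w^{T_1}$ at the boundary point of $D(a,\sigma)$ is greater than $1$.

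Choose a letter $j\ge2$ such that $e_j\le0$ and such that $h_*:=\Psi^{-1}(u_j)$ is not a break of $\Psi$. As $\sigma_*<u_j<1$, we have $\sigma<h_*<\rho$. Put $\kappa:=-E-h_*$, so that $\kappa<-2p$.

\smallskip
\emph{Step 2: the approach to the pole.} Choose $\gamma_2\in\gamma+\gamma_1+e_{j+1}+\Gamma$ such that
\[
\beta:=-E-\gamma_2-\sigma\in(\sigma-2\eta,\sigma).
\]
Then $\sigma+\gamma_2=-E-\beta<-2p$. Apply Lemma~\ref{lem:steer} to $\Lambda_1$, $T_1$ and the word formed by the letter $j+1$ followed by $\omega(\gamma_2-\gamma-\gamma_1-e_{j+1})$. We get a disc $\Lambda_2\subset\Lambda_1$ and a time $T_2$ with $\vphi_{T_2}(\Lambda_2)=B$. The heights $\sigma_*$, $\sigma_*+e_{j+1}$ and $\sigma+\gamma_2$ are all at most $-p$. Hence, for $w\in\Lambda_2$,
\begin{equation}\label{eq:T2}
\vphi_{T_1}(w)\in U_{j+1}\qquad\text{and}\qquad f_w^{T_2}\text{ has shift $\gamma_2$ on }D(a,\sigma).
\end{equation}
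By (D2), the function $y(w):=\vphi_{T_2}(w)-w$ maps $\Lambda_2$ onto $D(0,1)$.

If $u\ne0$ and $\ell(u)<-2p$, then $-E-2\ell(u)>p-1$. Since $g$ has shift $p-1$ on $B$, the polar term of $f_w$ dominates, and
\begin{equation}\label{eq:flip}
\begin{gathered}
\ell(f_w(w+u)-a)=-E-\ell(u),\\
f_w\text{ has shift }-E-2\ell(u)\text{ on }D(w+u,\ell(u)).
\end{gathered}
\end{equation}

\smallskip
\emph{Step 3: the choice of $\Lambda'$.} Put $\psi:=\vphi_{T_2+1+T_1}$. Let $w\in\Lambda_2$ be such that $\ell(y(w))$ lies in a small enough interval around $\kappa$. By \eqref{eq:flip}, the number
\[
\ell(\vphi_{T_2+1}(w)-a)=-E-\ell(y(w))
\]
is close to $h_*$. By \eqref{eq:Psi}, the number $\ell(\psi(w)-\vphi_{T_1}(w))$ is its image under $\Psi$, which is close to $u_j$. As $\ell(\vphi_{T_1}(w)-b)=u_{j+1}<u_j$, we obtain
\begin{equation}\label{eq:psi}
\ell(\psi(w)-b)=\Psi\bigl(-E-\ell(y(w))\bigr).
\end{equation}

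By (D1), there is a closed disc $X\subset\Lambda_2$ with $y(X)=\{\ell\le\kappa\}$. Pick $z_j\in U_j$ and put $\chi:=(\psi-b)/(z_j-b)$. On each residue class of $X$ that contains no zero of $y$, we have $\ell(y)=\kappa$, hence $|\chi|=1$ by \eqref{eq:psi}. So $\chi$ has a nonzero reduction $\tilde\chi$ at the boundary point of $X$.

In each of the other residue classes, $\ell(y)$ is slightly less than $\kappa$ near the boundary. There $|\chi|>1$, so $\tilde\chi$ has a pole at that class. Just outside $X$, $\ell(y)$ is slightly greater than $\kappa$. There $|\chi|<1$, so $\tilde\chi(\infty)=0$.

It follows that $\tilde\chi$ is nonconstant and takes the value $1$ at a residue class $\Lambda'$ of $X$ containing no zero of $y$. Since $\chi$ has no pole in $\Lambda'$, this direction is good for $\chi$, and $\chi(\Lambda')=D(1,0)$. We have shown that
\begin{equation}\label{eq:Lambda}
\psi(\Lambda')=U_j\qquad\text{and}\qquad \ell(y)=\kappa\ \text{ on }\Lambda'.
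\end{equation}

\smallskip
\emph{Step 4: the ring.} Let $w\in\Lambda'$, and let $z$ satisfy $\beta<\ell(z-a)<\sigma$. Then
\[
\kappa<-E-\sigma=\beta+\gamma_2<\ell(z-a)+\gamma_2<-2p.
\]
By \eqref{eq:T2} and \eqref{eq:Lambda}, we get $\ell(f_w^{T_2}(z)-w)=\ell(z-a)+\gamma_2$. Now \eqref{eq:flip} gives
\[
\ell(f_w^{T_2+1}(z)-a)=\beta+\sigma-\ell(z-a).
\]
By Step 1 and Lemma~\ref{lem:criterion}, the annulus in the statement is a ring.

\smallskip
\emph{Step 5: the new quadruple.} Put $s':=\beta-2(h_*-\sigma)$. Then
\[
-p-1<\sigma-4\eta<s'<\beta,\qquad s'+\gamma_2=\kappa-(h_*-\sigma)<\kappa.
\]
For $w\in\Lambda'$, the map $f_w^{T_2}$ therefore sends $D(a,s')$ into $D(w+y(w),\kappa)$. By \eqref{eq:flip}, the next iterate is a disc of height $s'+\gamma_2-E-2\kappa=\sigma$. This disc lies in $D(a,\rho)$, since $h_*<\rho$. The map $f_w^{T_1}$ sends it to $D(\psi(w),\sigma_*)\subset U_j$, and $f_w^{j+1}$ sends the latter to a disc of height $\sigma_*+e_j\le-p$.

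Each of these four maps has a shift on the disc in question. So conditions (i) and (iii) hold for
\[
T':=T_2+T_1+j+2,\qquad\gamma':=\sigma_*+e_j-s'.
\]
Condition (ii) follows from \eqref{eq:Lambda} and Lemma~\ref{lem:steer}(a).
\end{proof}

\begin{theorem}\label{thm:infinite}
Assume that $K$ has residue characteristic $p>0$, and let $d\ge p+2$. There is $w\in K$ such that the map $f_w$, of degree $d$, has infinitely many cycles of indifferent components that are annuli.
\end{theorem}
\begin{proof}
Start from $(U_1,1,-p,0)$ and apply Proposition~\ref{prop:step} and Lemma~\ref{lem:shrink} alternately. We obtain nested discs $\Lambda^{(n)}$ whose radii tend to $0$, and numbers
\[
\sigma_1>\beta_1>\sigma_2>\beta_2>\dots>-p-1,
\]
such that $\{\beta_n<\ell(z-g(w))<\sigma_n\}$ is a ring of $f_w$ for all $w\in\Lambda^{(n)}$. Since $K$ is complete, the discs $\Lambda^{(n)}$ have a common point $w$. The map $f_w$ has infinitely many rings, and each cycle contains only finitely many of them.
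\end{proof}

\begin{remark}
Rings in the same cycle have the same modulus, and $\sigma_n-\beta_n$ tends to $0$. So the number of cycles of rings of $f_w$ tends to infinity with $n$, uniformly for $w\in\Lambda^{(n)}$. For $K=\C_p$ and $\pi=p$, it follows that this number is already unbounded among the maps of degree $d$ with coefficients in $\overline\Q$.
\end{remark}

\subsection{Upper bound in residue characteristic zero}

In this subsection, $k$ has characteristic $0$ and $f\in K(z)$ has degree $d\ge2$. We need the following consequence of \cite[Theorem~1]{Eps99}.

\begin{theorem}[Epstein]\label{thm:Epstein}
Let $R\in\C(z)$ have degree at least $2$. The number of cycles of $R$ whose multiplier $\lambda$ satisfies $0<|\lambda|\le1$ is at most the number of grand orbits of $R$ that contain a non-preperiodic critical point.
\end{theorem}

\subsubsection{Singular directions}
We call a direction $v$ \emph{singular} if it is bad or if $m(v)>1$. As tangent maps are separable, each point of type 2 has finitely many singular directions. The next lemma is a case of the Riemann--Hurwitz formula for wide open curves \cite{Boj18,CTT16}; compare \cite{Kiw15}. Critical points are counted with multiplicity.

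\begin{lemma}\label{lem:RH}
If $v$ is singular, then $f$ maps at least one critical point into $f_*v$. If $v$ is bad, it maps at least two.
\end{lemma}
\begin{proof}
Choose coordinates in which $v$ and $f_*v$ are the open unit disc. Let $W\subset v$ be the component of $f^{-1}(f_*v)$ that contains a thin annulus along the boundary of $v$. It is obtained from $v$ by removing disjoint closed discs with centers $a_1,\dots,a_r$, where $r\ge0$. If $r=0$, then $v$ is good.

The function $f$ has no pole on $W$, and $|f|$ increases to $1$ along each end of $W$. So the dominant term of $f$ has degree $m(v)$ in $z$ on the outer end, and some degree $-n_i\le-1$ in $z-a_i$ on the $i$-th inner end. Nonzero integers are units, so the dominant terms of $f'$ have degrees $m(v)-1$ and $-n_i-1$. The number of zeros of $f'$ in $W$ is therefore
\[
m(v)-1+\sum_{i=1}^r(n_i+1)\ge m(v)-1+2r.\qedhere
\]
\end{proof}

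\subsubsection{Tails}
Let $S$ be a finite union of cycles of points of type 2 in the Julia set. The map $f_*$ acts on the set of directions at the points of $S$. A \emph{tail} is a grand orbit of non-preperiodic directions for this action. We say that a tail \emph{captures} a critical point $c$ of $f$ if it contains a direction $v$ such that $f^n(c)\in f_*^nv$ for all $n\ge1$. For a cycle $O\subset S$, let $N(O)$ be the number of critical points captured by the tails at $O$.

\begin{lemma}\label{lem:tails}
We have $\sum_{O\subset S}N(O)\le2d-2$. A tail that contains a singular direction captures at least one critical point. It captures at least two if, in addition, all its singular directions are bad.
\end{lemma}
\begin{proof}
Only finitely many directions at the points of $S$ meet $S$. The others are components of $\P^1\setminus S$, so they are pairwise disjoint. If $v$ and $v'$ are not preperiodic and $f^n(c)\in f_*^nv\cap f_*^nv'$ for all $n\ge1$, it follows that $f_*^nv=f_*^nv'$ for large $n$. Thus each of the $2d-2$ critical points is captured by at most one tail.

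If a tail contains a singular direction, it contains a singular direction $v$ such that no $f_*^nv$ with $n\ge1$ is singular. These later directions are good. So the tail captures the critical points given by Lemma~\ref{lem:RH} for $v$.
\end{proof}

For each cycle $O\subset S$, choose a point of $O$ and a coordinate on the directions at that point. Let $R_O\in k(z)$ be the first return map of $f_*$. The coefficients of the maps $R_O$ lie in an algebraically closed subfield $k_0\subset k$ of finite transcendence degree over $\Q$. We fix an embedding of $k_0$ in $\C$, and write $|\cdot|_\C$ for the complex absolute value.

\begin{lemma}\label{lem:count}
All periodic points of $R_O$ are defined over $k_0$. At most $N(O)$ cycles of $R_O$ have a multiplier $\lambda$ with $0<|\lambda|_\C\le1$.
\end{lemma}
\begin{proof}
Assume first that $\deg R_O\ge2$. The periodic points and the critical points of $R_O$ are then defined over $k_0$. The $f_*$-orbit of a critical point of $R_O$ contains a singular direction, and distinct non-preperiodic grand orbits of $R_O$ lie in distinct tails. The result follows from Theorem~\ref{thm:Epstein} and Lemma~\ref{lem:tails}.

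Assume now that $\deg R_O=1$. Then some bad direction at $O$ has an infinite orbit. This is a known property of indifferent cycles in the Julia set, and we recall the argument. Let $\xi$ be the chosen point of $O$, and let $F$ be the first return iterate of $f$. If the assertion failed, the bad directions of $F$ at $\xi$ would lie in a nonempty finite set of directions permuted by $R_O$. All of these have multiplicity $1$. Remove a closed disc from each of them, so as to leave annuli of the same small modulus. What remains of $\P^1$ is an $F$-invariant open neighborhood of $\xi$ that omits a disc. This is impossible, since $\xi$ is in the Julia set.

Thus $R_O$ is a M\"obius map of infinite order. It has at most two periodic points, and they are defined over $k_0$. Every singular direction at $O$ is bad, so $N(O)\ge2$ by Lemma~\ref{lem:tails}.
\end{proof}

\begin{theorem}\label{thm:upper}
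Assume that $K$ has residue characteristic $0$. A rational map of degree $d\ge2$ over $K$ has at most $2d-2$ cycles of indifferent components that are not discs.
\end{theorem}
\begin{proof}
Consider $n$ distinct cycles of such components, and let $S$ be the union of the boundaries of their members. By Theorem~\ref{thm:RL}, the preceding discussion applies to $S$.

In each of the $n$ cycles, choose a component $U$ and two of its boundary points. By Lemma~\ref{lem:multipliers}, at one of these points the direction $v$ containing $U$ is periodic under $f_*$ with a multiplier $\lambda$ such that $0<|\lambda|_\C\le1$. For each $i\ge0$, the component $f^i(U)$ is the only Fatou component that contains an initial open segment of the direction $f_*^iv$. Hence the cycle of $v$ determines the cycle of $U$.

We obtain in this way $n$ distinct cycles of the maps $R_O$, all with multipliers satisfying $0<|\lambda|_\C\le1$. Lemmas~\ref{lem:count} and~\ref{lem:tails} give
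\[
n\le\sum_{O\subset S}N(O)\le2d-2.\qedhere
\]
\end{proof}

\subsection{Lower bound over an arbitrary field}

The residue characteristic is now arbitrary. As in \cite{RL03}, we create rings by adding poles. We first obtain one cycle for each new pole, while accumulating half of the critical points at $\infty$. A single further pole then doubles the number of cycles.

\begin{proposition}\label{prop:model}
For every $q\ge2$, there exist $a\in K$ and a monic polynomial $P$ of degree $q$ such that the map $G:=a+1/P$ has at least $q-1$ cycles of rings, and $G^{q-1}$ has a simple pole at $a$.
\end{proposition}

We begin with two observations on such a map. Put $n:=q-1$ and $a_i:=G^i(a)$. Since $\infty$ is critical and $G^n$ is unramified at $a$, the points $a_0,\dots,a_{n-1}$ are finite. Together with $\infty$, they form a superattracting cycle of length $q$.

Next, put $G_x:=x+1/P$. The rational function $x\mapsto1/G_x^n(x)$ vanishes at $a$. It is not identically zero, since $G_x^n(x)-x\to0$ as $x\to\infty$. Continuity of roots gives the following statement.
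\begin{itemize}
\item[$(*)$] Let $H(x,t)$ be a rational function, regular at $(a,0)$, such that $H(x,0)=1/G_x^n(x)$. For small $t$, the equation $H(x,t)=0$ has a solution $x=x(t)$ that tends to $a$ as $t\to0$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Conjugation by a homothety makes $P$ monic, so we need not check that condition. For $q=2$, take $a=0$ and $P=cz(1-z)$ with $|c|>1$. By Lemma~\ref{lem:criterion}, the annulus $\{|c|^{-1}<|z|<1\}$ is a ring.

Given $G$ of degree $q$, consider for small $t\ne0$ the map of degree $q+1$
\[
F(z):=x+\frac1{P(z)(1-tz)}.
\]
The function $\Phi(x,t,z):=1/F^n(z)$ is regular and vanishes at $(a,0,a)$, and $C:=|\partial_z\Phi(a,0,a)|$ is nonzero. By $(*)$, we may choose $x=x(t)\to a$ with $\Phi(x,t,x)=t$. For small $t$, we then have
\[
|\Phi(x,t,z)-t|=C|z-x|
\]
on a fixed disc around $a$. So $F^n$ is unramified at $x$ and sends it to the simple pole $1/t$ of $F$. Hence $F^q$ has a simple pole at $x$.

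Let $0<|z-x|<|t|/C$ and put $y:=F^n(z)$. Then $|y|=|t|^{-1}$ and $|1-ty|=C|z-x|/|t|$, so
\[
|F^{q}(z)-x|=\frac{|t|^{q+1}}{C|z-x|}.
\]
Moreover, $F^n$ sends $\zeta(x,|t|/C)$ to $\zeta(0,|t|^{-1})$, where $F$ has local degree $q+1$. By Lemma~\ref{lem:criterion}, the annulus $\{|t|^q<|z-x|<|t|/C\}$ is a ring of $F$.

By Lemma~\ref{lem:persistence}, the $q-1$ given cycles of rings of $G$ are cycles of rings of $F$. They do not depend on $t$, so they do not contain the new ring when $t$ is small.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $K$ and every $d\ge2$, there is a rational map of degree $d$ over $K$ with at least $2d-4$ cycles of indifferent components that are annuli.
\end{theorem}
\begin{proof}
For $d\le3$, Proposition~\ref{prop:model} suffices. Let $d\ge4$, and take $G=a+1/P$ as in that proposition with $q=d-1$, so that $n=q-1\ge2$. Let $\mu\ne0$ be the derivative of $1/G^{n-1}$ at $a_1$. Put $Q_t(z):=(tz)^qP(1/(tz))$. This is a polynomial in $tz$ of degree at most $q$, with constant term $1$. Define
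\[
h(z):=x+\frac{Q_t(z)}{P(z)},\qquad f(z):=h(z)+\frac{t^{q+1}}{\mu\,(z-x)}.
\]
Since $n\ge2$, the point $a$ is not a root of $P$. So $f$ has degree $q+1=d$ for $(x,t)$ close to $(a,0)$ with $t\ne0$.

The points $a_1,\dots,a_{n-1}$ differ from $a$. Hence $\Phi(x,t,y):=1/f^{n-1}(y)$ is regular at $(a,0,a_1)$, where it vanishes and satisfies $\partial_y\Phi=\mu$. By $(*)$, we may choose $x=x(t)\to a$ such that
\[
\Phi(x,t,h(x))=ta.
\]
As $t\to0$, the map $f$ converges to $G$ uniformly on bounded sets away from $a$ and from the roots of $P$. By Lemma~\ref{lem:persistence}, it inherits $q-1$ cycles of rings from $G$, and these do not depend on $t$.

Now put $z=1/(tu)$. Uniformly for $u$ in a bounded set away from the roots of $P$, we find successively
\begin{align*}
f(z)&=x+t^q\bigl(P(u)+O(t)\bigr),\\
f^2(z)&=h(x)+\frac{t}{\mu P(u)}+O(t^2),\\
\frac1{f^{q}(z)}&=\Phi(x,t,f^2(z))=t\Bigl(a+\frac1{P(u)}+o(1)\Bigr).
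\end{align*}
In the coordinate $u$, the map $f^q$ therefore converges to $G$. By Lemma~\ref{lem:persistence}, we obtain $q-1$ cycles of rings of $f^q$. Their members are rings of $f$.

In the coordinate $z$, these new rings tend to $\infty$ as $t\to0$, so they do not belong to the first $q-1$ cycles. For $1\le i<q$, their images under $f^i$ tend to the finite point $a_{i-1}$. Hence two of them lie in the same cycle of $f$ only if they lie in the same cycle of $f^q$. Altogether, $f$ has at least $2(q-1)=2d-4$ cycles of rings.
\end{proof}

Theorems~\ref{thm:infinite}, \ref{thm:upper} and~\ref{thm:lower} give the answer to the question of \cite[Section~17]{Survey}.

\begin{corollary}
There is a rational map over $K$ with infinitely many cycles of indifferent components that are not discs if and only if $K$ has positive residue characteristic. In residue characteristic $0$, the largest number of such cycles in degree $d\ge2$ lies between $2d-4$ and $2d-2$.
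\end{corollary}

\end{document}
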